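\documentclass[twocolumn,prl,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A rigorous limit on the renormalization of the unitary Fermi gas\\
by order parameter fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an operator inequality which limits how far order parameter
fluctuations can lower the chemical potential of a two-component Fermi gas at
the unitary point in three dimensions. The contact interaction is first
estimated by a sum of squares whose remainder measures the density of locally
unpaired fermions. An anticommutator estimate then shows that this density
cannot be small when the low-momentum states are almost filled. No truncation is
involved, and all integrals are elementary. In the ground state we obtain
$\mu/\epsilon_F>0.245$. We compare this bound with experiments, simulations, and
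earlier analytical work.
\end{abstract}

\maketitle

When the attraction between two species of fermions is increased, their ground
state evolves from a BCS superfluid into a condensate of
molecules~\cite{crossover}. In between lies the unitary point, where the
scattering length $a_s$ is infinite and the interaction defines no length. The
energy per particle of the unpolarized gas is then $\frac35\xi\epsilon_F$ and its
chemical potential is $\mu=\xi\epsilon_F$, where $\epsilon_F$ is the Fermi energy
and $\xi$ is a universal number, the Bertsch parameter. Mean-field theory gives
$\xi=0.59$. Fluctuations of the order parameter lower this value, but no small
parameter controls by how much.

Bartosch, Kopietz, and Ferraz~\cite{Bartosch09} treated these fluctuations with a
truncated functional renormalization group (FRG) and found $\xi=0.32$. Like other
field theoretical estimates~\cite{Nishida06,Haussmann07,Veillette07}, this number
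comes without an error bound. Experiment has since given $0.376(4)$~\cite{Ku12},
and lattice Monte Carlo simulations $0.372(5)$~\cite{Carlson11} and
$0.367(7)$~\cite{Jensen20}. Trial states bound $\xi$ from above, and fixed-node
calculations yield $\xi\le0.383(1)$~\cite{Forbes11}. Bounds from below are harder,
because one has to exclude a collapse of the gas. Stability was proved by Moser
and Seiringer for $N+1$ and $2+2$ particles~\cite{Moser}. Very recently
Goto~\cite{Goto26} proved it for all particle numbers using spin-reflection
positivity~\cite{Lieb89}, which gives $\xi\ge0$. The lower bound of
Ref.~\cite{Castin12} needs finite-temperature data as input. In this work we prove
$\xi>0.245$ directly from the anticommutation relations. We do so by writing the
Hamiltonian, up to a constant, as a sum of non-negative operators. This is the
strategy of the many-body bootstrap~\cite{bootstrap}, but here the operators are
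found analytically and can be controlled in the zero-range limit.

We use units $\hbar=2m=1$ and regularize the contact interaction on a periodic
cubic lattice with spacing $h$ and volume $\Omega$,
\begin{equation}
H=\sum_{\bm k}\epsilon_{\bm k}(a^\dagger_{\bm k}a_{\bm k}
+b^\dagger_{\bm k}b_{\bm k})
-g_0h^3\sum_x\psi^\dagger_{x\uparrow}\psi^\dagger_{x\downarrow}
\psi_{x\downarrow}\psi_{x\uparrow}.
\label{eq:H}
\end{equation}
Here $a_{\bm k}$ and $b_{\bm k}$ annihilate fermions with spin up and down,
$\psi_{x\uparrow}=\Omega^{-1/2}\sum_{\bm k}e^{i\bm k\cdot x}a_{\bm k}$ and likewise
for $\psi_{x\downarrow}$, and $\epsilon_{\bm k}=2h^{-2}\sum_i(1-\cos hk_i)$. The
unitary point is fixed by the Brillouin zone integral~\cite{Werner12,Goto26}
\begin{equation}
\frac1{g_0}=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_{\bm k}} .
\end{equation}
Let $N$ be the particle number and $P_0(\mu)=2\mu^{5/2}/(15\pi^2)$ the pressure of
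the ideal gas. We shall prove that for every $\mu>0$, all sufficiently small $h$,
and then all sufficiently large $\Omega$,
\begin{equation}
H-\mu N\ \ge\ -8.23\,P_0(\mu)\,\Omega
\label{eq:main}
\end{equation}
as an operator on Fock space. At density $k_F^3/(3\pi^2)$ we may choose
$\mu=8.23^{-2/3}\epsilon_F$ in Eq.~(\ref{eq:main}), with $\epsilon_F=k_F^2$. Every
limit point of the ground state energy per particle, for $\Omega\to\infty$
followed by $h\to0$, therefore satisfies
\begin{equation}
\xi\ \ge\ 8.23^{-2/3}\ >\ 0.245 .
\label{eq:xi}
\end{equation}

By rescaling lengths it suffices to consider $\mu=1$. We write
$\int_k=(2\pi^2/\Omega)\sum_{\bm k}$, which in the continuum becomes
$\int_0^\infty k^2dk$ for radial functions. For a real even function $u_{\bm k}$
we define
\begin{equation}
a_x(u)=\Big(\frac{2\pi^2}{\Omega}\Big)^{1/2}\sum_{\bm k}u_{\bm k}
e^{i\bm k\cdot x}a_{\bm k},
\end{equation}
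and similarly $b_x(u)$, so that $\{a_x(u),a_x^\dagger(u)\}=\int_ku^2$. Let $\Psi$
be an arbitrary normalized state with occupation numbers $n_{\bm k\sigma}$, and
let $n=(n_\uparrow+n_\downarrow)/2$. For two families of operators $\Gamma_x$ and
$\Gamma'_x$ we denote by $(\Gamma,\Gamma')$ the average of
$\langle\Gamma_x\Psi|\Gamma'_x\Psi\rangle$ over the sites $x$, and we set
$\|\Gamma\|^2=(\Gamma,\Gamma)$. For example,
$\|a(u)\|^2=\int_ku^2n_\uparrow$. With $g=g_0/(2\pi^2)$ the order parameter field
is $\chi_x=g_0\psi_{x\downarrow}\psi_{x\uparrow}=g\,b_x(1)a_x(1)$, and the
quantity to be bounded is
\begin{equation}
\mathcal E\equiv\frac{2\pi^2}{\Omega}\langle H-N\rangle
=\int_k2(\epsilon-1)n-\frac{\|\chi\|^2}{g}.
\label{eq:E}
\end{equation}
Since $2\pi^2P_0(1)=4/15$, Eq.~(\ref{eq:main}) follows once we show that
$\mathcal E\ge-2.194$.

The first step removes the ultraviolet divergences from Eq.~(\ref{eq:E}). Let
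$\lambda_{\bm k}>0$ and $r_{\bm k}$ be real even functions, and put
$\phi_s=re^{-s\lambda}$. The identity
$1=(\lambda+\lambda')\int_0^\infty ds\,e^{-s(\lambda+\lambda')}$ gives
\begin{equation}
b(r)a(r)=\int_0^\infty\! ds\,
\big[b(\phi_s)a(\lambda\phi_s)-a(\phi_s)b(\lambda\phi_s)\big].
\end{equation}
Because $b_x(\phi)b_x^\dagger(\phi)\le\int_k\phi^2$, the first term obeys
\begin{align}
2\re\big(\chi,b(\phi)a(\lambda\phi)\big)
&\le\|b^\dagger(\phi)\chi\|^2+\|a(\lambda\phi)\|^2\nonumber\\
&\le\int_k\phi^2\big(\|\chi\|^2+\lambda^2n_\uparrow\big).
\end{align}
The second term obeys the same inequality with $n_\downarrow$. Integration over
$s$ yields
\begin{equation}
2\re\big(\chi,b(r)a(r)\big)\le\int_kr^2\Big(\lambda n
+\frac{\|\chi\|^2}{\lambda}\Big).
\label{eq:cauchy}
\end{equation}
For $r=1$ this would already bound the interaction. We obtain more by splitting
off one term and treating it separately. Suppose that $\lambda\ge\ell$ for a
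constant $\ell>0$, and choose
\begin{equation}
v=\frac{2\ell}{\lambda+\ell},\qquad u=\lambda v=\ell(2-v),\qquad r=1-v .
\end{equation}
Then $0<v\le1$ and $0<u<2\ell$. Moreover,
\begin{equation}
r^2\lambda=\lambda-\frac{u^2}{\ell},\qquad
\frac{r^2}{\lambda}=\frac1\lambda-\frac{v^2}{\ell},
\end{equation}
and the pair operator decomposes exactly as
\begin{equation}
b(1)a(1)=b(r)a(r)+\frac{D_\uparrow+D_\downarrow}{2\ell},
\end{equation}
with $D_\uparrow=b(v)a(u)$ and $D_\downarrow=b(u)a(v)$. We insert this into
$2\|\chi\|^2/g=2\re(\chi,b(1)a(1))$ and apply Eq.~(\ref{eq:cauchy}). In terms of
\begin{equation}
W=\int_kv^2,\qquad \delta=\frac1g-\int_k\frac1\lambda ,
\end{equation}
both of which will have finite limits as $h\to0$, the result is
\begin{align}
\mathcal E\ge{}&\int_k\Big[2(\epsilon-1)-\lambda+\frac{u^2}{\ell}\Big]n
+\Big(\delta+\frac W\ell\Big)\|\chi\|^2\nonumber\\
&-\frac1\ell\re(\chi,D_\uparrow+D_\downarrow).
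\end{align}
For $\delta\ge0$, completing the square in $\chi$ bounds the last two terms from
below by $-\sum_\sigma\|D_\sigma\|^2/[2\ell(W+\ell\delta)]$.

To interpret $\|D_\uparrow\|^2$ we introduce
\begin{equation}
\Pi_x=\frac{b_x^\dagger(v)b_x(v)}{W},\qquad U_{x\uparrow}=(1-\Pi_x)\,a_x(u),
\end{equation}
and define $U_\downarrow$ by exchanging the spins. The operator $\Pi_x$ is a
projector which commutes with the up-spin fields. Thus $U_\uparrow$ removes an
up-spin fermion that has no partner in the orbital $v$, and
$\|D_\uparrow\|^2=W(\int_ku^2n_\uparrow-\|U_\uparrow\|^2)$. For any constant
$\gamma$ with
\begin{equation}
\frac1\ell-\gamma\le\frac{\delta}{W+\ell\delta}
\label{eq:cond1}
\end{equation}
we arrive at
\begin{align}
\mathcal E\ge{}&\int_k\Big[2(\epsilon-1)-\lambda
+\Big(\frac1\ell-\gamma\Big)u^2\Big]n\nonumber\\
&+\frac\gamma2\big(\|U_\uparrow\|^2+\|U_\downarrow\|^2\big).
\label{eq:step1}
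\end{align}
The unpaired fermions must not be discarded here. If they are, the choice
$\lambda=\max(\ell,2\epsilon-2)$ with $\delta=0$ together with $n\le1$ gives only
$\xi\gtrsim0.207$. That estimate assumes that all low-momentum states are filled
and yet perfectly paired. We now show that the Pauli principle forbids this.

The second step bounds $\|U_\uparrow\|^2$ from below by an expression linear in
$U_\uparrow$; we drop the spin label. Let $c>0$ and
$\tilde\gamma=\gamma/(1+2c)>0$, and let $f_{\bm k}$ be real and even. We expand
\begin{equation}
\tilde\gamma\,\big\|U-(1-\Pi)\,a(f/\tilde\gamma-cu)\big\|^2\ge0
\end{equation}
and use $(1-\Pi)U=U$, $(a(u),U)=\|U\|^2$, and $1-\Pi\le1$. This gives
\begin{align}
\gamma\|U\|^2\ge{}&2\re\big(a(f),U\big)\nonumber\\
&-\int_k\Big(\frac{f^2}{\tilde\gamma}-2cfu+\tilde\gamma c^2u^2\Big)n_\uparrow .
\label{eq:step2}
\end{align}
For a constant $\theta$ we write $U=(1-\theta)a(u)-X$, where
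\begin{equation}
X_x=(\Pi_x-\theta)\,a_x(u)
\equiv\Big(\frac{2\pi^2}{\Omega}\Big)^{1/2}\sum_{\bm k}e^{i\bm k\cdot x}X_{\bm k}.
\end{equation}
Then
\begin{equation}
\big(a(f),U\big)=\int_kf\big[(1-\theta)un_\uparrow
-\langle a^\dagger_{\bm k}X_{\bm k}\rangle\big].
\label{eq:aU}
\end{equation}

The third step limits $\langle a^\dagger_{\bm k}X_{\bm k}\rangle$ in terms of the
number of holes at $\bm k$. It rests on the fact that the anticommutator of two
three-fermion operators contains no six-fermion term. This observation goes back
to Bell~\cite{Bell62} and underlies the $T_2$ condition for reduced density
matrices~\cite{T2}. Our use of it is close to that of
Christiansen~\cite{Christiansen23}; an earlier correlation bound in terms of
$n(1-n)$ is due to Bach~\cite{Bach92}. We have
\begin{equation}
\langle\{a^\dagger_{\bm k},X_{\bm k}\}\rangle=u_{\bm k}(\rho-\theta),\qquad
\rho=\frac1W\int_kv^2n_\downarrow .
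\end{equation}
For real $s$, $s'$, $t$, the sum of the squared norms of
$(sa_{\bm k}-tX_{\bm k})\Psi$ and $(s'a^\dagger_{\bm k}+tX^\dagger_{\bm k})\Psi$ is
non-negative. Hence
\begin{align}
2(s+s')\,t\re\langle a^\dagger_{\bm k}X_{\bm k}\rangle
\le{}& s^2n_{\bm k\uparrow}+s'^2(1-n_{\bm k\uparrow})+t^2Z_{\bm k}\nonumber\\
&+2s't\,u_{\bm k}(\rho-\theta),
\label{eq:T2}
\end{align}
where $Z_{\bm k}=\langle\{X_{\bm k},X^\dagger_{\bm k}\}\rangle$.

To estimate $Z_{\bm k}$ we abbreviate $a_x=a_x(u)$, $b_x=b_x(v)$,
$O_x=\Pi_x-\theta$, $D_x=b_xa_x$, and $S_x=b_x^\dagger a_x$. The anticommutators
$K_u=\{a_x,a_y^\dagger\}$ and $K_v=\{b_x,b_y^\dagger\}$ are real even functions of
$x-y$, with Fourier coefficients $u^2$ and $v^2$. From
$[O_x,O_y]=K_v(b_x^\dagger b_y-b_y^\dagger b_x)/W^2$ we obtain
\begin{align}
\{X_x,X_y^\dagger\}&=K_uO_xO_y-[O_x,O_y]\,a_y^\dagger a_x\nonumber\\
&=K_uO_xO_y+\frac{K_v}{W^2}\big(D_y^\dagger D_x+S_y^\dagger S_x\big)\nonumber\\
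&\quad-\frac{K_v^2}{W^2}\,a_y^\dagger a_x .
\label{eq:anti}
\end{align}
Now $Z_{\bm k}$ is $\Omega/(2\pi^2)$ times the average of
$e^{-i\bm k\cdot(x-y)}\langle\{X_x,X_y^\dagger\}\rangle$ over $x$ and $y$. A term
$K(x-y)\Gamma_y^\dagger\Gamma_x$ with $K(x)=\int_p\hat K_{\bm p}e^{i\bm p\cdot x}$
contributes
\begin{equation}
\sum_{\bm p}\hat K_{\bm p}\,\Big\|\frac{h^3}{\Omega}\sum_x
e^{i(\bm p-\bm k)\cdot x}\,\Gamma_x\Psi\Big\|^2 .
\end{equation}
If $\hat K\ge0$, then by Parseval's identity this lies between $0$ and
$\|\Gamma\|^2\max\hat K$. The same holds with $x$ and $y$ interchanged. The last
term in Eq.~(\ref{eq:anti}) therefore makes a non-positive contribution. For the
others we use $u^2\le4\ell^2$, $v^2\le1$, $\|O\|^2=(1-2\theta)\rho+\theta^2$, and
$\|D\|^2+\|S\|^2=W\int_ku^2n_\uparrow$. This leads to
\begin{equation}
Z_{\bm k}\le4\ell^2\big[(1-2\theta)\rho+\theta^2\big]
+\frac1W\int_pu^2n_\uparrow .
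\label{eq:Z}
\end{equation}
The right-hand side involves only occupation numbers, so our system of
inequalities closes.

We now let $s$, $s'$, and $t$ be even functions of $\bm k$ which vanish outside
the region where $\lambda=\ell$. In that region $u=\ell$ and $v=1$. We set
\begin{equation}
f=(s+s')\,t,\qquad \tau=\int_kt^2,\qquad \eta=\int_ks't .
\end{equation}
Inserting Eqs.~(\ref{eq:step2}), (\ref{eq:aU}), (\ref{eq:T2}), and (\ref{eq:Z}),
and their counterparts with the spins exchanged, into Eq.~(\ref{eq:step1}), we
find
\begin{equation}
\mathcal E\ge\int_ke_{\bm k}n_{\bm k}-\mathcal P,\quad
\mathcal P=\int_ks'^2+4\ell^2\theta^2\tau-2\ell\theta\eta .
\label{eq:final}
\end{equation}
Here
\begin{align}
e={}&2(\epsilon-1)-\lambda-\kappa_0v^2
+\Big(\frac1\ell-\gamma-\tilde\gamma c^2-\frac\tau W\Big)u^2\nonumber\\
&+2\ell(1-\theta+c)f-\frac{f^2}{\tilde\gamma}+s'^2-s^2,
\label{eq:e}\\
\kappa_0={}&\big[4\ell^2(1-2\theta)\tau+2\ell\eta\big]/W .
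\end{align}
Any choice of parameters which satisfies $\delta\ge0$, Eq.~(\ref{eq:cond1}), and
$e\ge0$ thus proves $\mathcal E\ge-\mathcal P$.

An explicit choice is
\begin{gather}
\ell=3.6,\qquad \gamma=0.2736,\qquad c=0.04,\nonumber\\
\theta=0.2,\qquad \kappa=0.36,
\end{gather}
so that $\tilde\gamma=19/75$. Let $p_0^2=2.8$ and $k_0^2=p_0^2+\kappa/2=2.98$. For
$\epsilon\ge k_0^2$ we take $s=s'=t=0$ and $\lambda=2(p^2-1)$, where $p\ge p_0$
solves
\begin{equation}
\epsilon=p^2+\frac\kappa2v^2,\qquad v=\frac{\ell}{p^2+0.8}.
\label{eq:p}
\end{equation}
The solution is unique because the expression for $\epsilon$ increases with $p$.
For $\epsilon<k_0^2$ we take $\lambda=\ell$. There we put $z=k_0^2-\epsilon$ and
\begin{gather}
f=0.21\,z\Big(1-\frac z8\Big),\qquad \sigma=\sqrt{1.85\,z},\nonumber\\
y=2z-2\ell(1-\theta+c)f+\frac{f^2}{\tilde\gamma},\nonumber\\
s=\frac{\sigma^2-y}{2\sigma},\qquad s'=\frac{\sigma^2+y}{2\sigma},\qquad
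t=\frac f\sigma .
\end{gather}
Then $s+s'=\sigma$ and $s'^2-s^2=y$. In both regions Eq.~(\ref{eq:e}) reduces to
\begin{equation}
e=(\kappa-\kappa_0)v^2
+\Big(\frac1\ell-\gamma-\tilde\gamma c^2-\frac\tau W\Big)u^2 .
\label{eq:ered}
\end{equation}

It remains to evaluate the constants. All functions chosen above are continuous
functions of $\epsilon_{\bm k}$, so the sums converge to Brillouin zone integrals
as $\Omega\to\infty$. For large $\epsilon$, both $v^2$ and
$1/(2\epsilon)-1/\lambda$ are of order $\epsilon^{-2}$, and
$4k^2/\pi^2\le\epsilon_{\bm k}\le k^2$. By dominated convergence the integrals tend
to their continuum values, with $\epsilon=k^2$, as $h\to0$. It is therefore enough
to verify strict inequalities for these values.

Below $k_0$ all integrands are polynomials in $z$. In particular,
\begin{equation}
\frac yz\simeq0.72992+0.332839\,z-0.043520\,z^2+0.002720\,z^3 .
\end{equation}
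The moments $M_j=\int_0^{k_0}z^jk^2dk$ follow from $M_0=k_0^3/3$ and
$M_j=2jk_0^2M_{j-1}/(2j+3)$. They are listed in Table~\ref{tab}, together with the
integrals entering
\begin{align}
\tau&=\frac{0.21^2}{1.85}\Big(M_1-\frac{M_2}4+\frac{M_3}{64}\Big),\nonumber\\
\eta&=\frac12\int_kf\Big(1+\frac y{1.85\,z}\Big),\nonumber\\
\int_ks'^2&=\frac14\int_k\Big(1.85\,z+2y+\frac{y^2}{1.85\,z}\Big).
\end{align}

\begin{table}[tb]
\caption{Continuum values of the integrals over $k<k_0$, rounded in the last
digit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrlr}
$M_0$ & 1.71476 & $\int_ky$ & 2.39027\\
$M_1$ & 2.04399 & $\int_ky^2/z$ & 2.84165\\
$M_2$ & 3.48063 & $\int_kf$ & 0.33787\\
$M_3$ & 6.91485 & $\int_kfy/z$ & 0.38952\\
$M_4$ & 14.9864 & $\tau$ & 0.030557\\
$M_5$ & 34.3534 & $\eta$ & 0.27421\\
$M_6$ & 81.8984 & $\int_ks'^2$ & 2.52449\\
$M_7$ & 200.988 & $\mathcal P$ & 2.19299
\end{tabular}
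\end{ruledtabular}
\end{table}

Above $k_0$ we integrate over $p$ and need the two numbers
\begin{align}
J&=\int_{p_0}^\infty\!\frac{dp}{p^2+0.8}
=\frac{\arctan\sqrt{2/7}}{\sqrt{0.8}}\simeq0.548823,\nonumber\\
L&=\int_{p_0}^\infty\!\frac{dp}{p^2-1}
=\frac12\ln\frac{p_0+1}{p_0-1}\simeq0.689428 .
\end{align}
Equation~(\ref{eq:p}) implies $k\,dk=p(1-\kappa v^3/\ell)\,dp$ and
$p\le k\le p+\kappa v^2/(4p)$. Since $1/(4p^2)\le v/\ell\le1/p^2$, it follows that
\begin{equation}
(p^2-\kappa v^2)\,dp\le k^2dk\le p^2dp .
\end{equation}
We have $\int_{p_0}^\infty v^2p^2dp=\ell^2(J+p_0/\ell)/2\simeq6.56835$. The bound
$v\le[1+2p_0(p-p_0)/\ell]^{-1}$ gives
$\int_{p_0}^\infty v^4dp\le\ell/(6p_0)<0.359$. Adding $M_0$, we obtain
\begin{equation}
8.15<W<8.29 .
\label{eq:W}
\end{equation}
For $\delta=\int_0^\infty(1/2-k^2/\lambda)\,dk$ we integrate $k^2/\lambda$ by parts
and compare with the case $k=p$,
\begin{align}
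\delta&=\delta_0-\frac13\int_{p_0}^\infty\frac{(k^3-p^3)\,p\,dp}{(p^2-1)^2},
\nonumber\\
\delta_0&=\frac{p_0}2-\frac{p_0^3}{3\ell}-\frac L2\simeq0.058122 .
\end{align}
The inequality $(1+x)^{3/2}\le1+3x/2+3x^2/8$ for $x\ge0$ shows that
$k^3-p^3\le\frac34\kappa v^2p\,[1+\kappa/(8p_0^2)]$. Furthermore,
\begin{align}
\frac14\int_{p_0}^\infty\!\frac{v^2p^2dp}{(p^2-1)^2}
&=\frac{L+J}2+\frac{p_0}{\ell}+\frac{p_0}{2\ell}-\frac{10}9(L+0.8J)\nonumber\\
&\simeq0.062468 .
\end{align}
Consequently
\begin{equation}
\delta\ge\delta_0-\kappa\Big(1+\frac\kappa{8p_0^2}\Big)\,0.06247>0.0352 .
\label{eq:delta}
\end{equation}

With Eqs.~(\ref{eq:W}) and (\ref{eq:delta}) and Table~\ref{tab}, the required
conditions become
\begin{align}
\frac{\delta}{W+\ell\delta}&>0.004182>\frac1\ell-\gamma\simeq0.004178,\nonumber\\
\tilde\gamma c^2+\frac\tau W&<0.004156<\frac1\ell-\gamma,\nonumber\\
\kappa_0&<\frac{2.925}{8.15}<0.359<\kappa .
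\end{align}
The first line is Eq.~(\ref{eq:cond1}). The other two make both terms in
Eq.~(\ref{eq:ered}) positive. Since $\mathcal P<2.194$, Eq.~(\ref{eq:final}) gives
$\mathcal E\ge-2.194$ for every state. This proves Eqs.~(\ref{eq:main}) and
(\ref{eq:xi}).

Our bound amounts to about two thirds of the measured value of
$\xi$~\cite{Ku12}. It shows that fluctuations, summed to all orders, reduce the
mean-field chemical potential by less than $59\%$. The FRG result
$0.32$~\cite{Bartosch09}, the self-consistent ladder result
$0.36$~\cite{Haussmann07}, and the first-order $1/N$ result
$0.28$~\cite{Veillette07} all respect it. Together with the fixed-node
energy~\cite{Forbes11}, it confines the Bertsch parameter to
$0.245<\xi\le0.383(1)$. Only the upper end of this interval relies on a
simulation. In contrast to Ref.~\cite{Goto26}, we have not used reflection
positivity or any other property of the ground state. Equation~(\ref{eq:main})
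holds at every polarization, and also for all $a_s<0$, where the attraction is
weaker. We stress that it is a one-sided bound. As an estimate of $\xi$ it is less
accurate than Monte Carlo data, and it does not determine the single-particle gap
or the order parameter, which were also calculated in Ref.~\cite{Bartosch09}.

In summary, we have replaced the uncontrolled estimates of the chemical potential
of the unitary Fermi gas by an exact inequality, $\mu/\epsilon_F>0.245$. The proof
eliminates the order parameter field by completing squares, identifies the
remainder with a density of unpaired fermions, and bounds this density through the
Pauli principle. We have discarded the last term of Eq.~(\ref{eq:anti}) and
replaced the momentum-dependent weights in $Z_{\bm k}$ by their maxima. Retaining
these contributions is the most direct way to raise the bound further.

\end{document}
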